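\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{fullpage}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\VCk}{\textsc{vertex cover($k$)}\xspace}
\newcommand{\EDSk}{\textsc{edge dominating set($k$)}\xspace}
\newcommand{\dHSk}{$d$-\textsc{hitting set($k$)}\xspace}
\newcommand{\dSPk}{$d$-\textsc{set packing($k$)}\xspace}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lp}{\operatorname{lp}}
\newcommand{\no}{\textsc{no}\xspace}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\containment}{\ensuremath{\mathsf{NP\subseteq coNP/poly}}\xspace}
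\newcommand{\defproblem}[3]{\noindent\fbox{\parbox{0.97\textwidth}{%
#1\hfill\textbf{Parameter:} $k$.\\
\textbf{Input:} #2\\
\textbf{Question:} #3}}\vspace{0.3cm}}

\title{Crowns without maximum matchings:\\ Vertex-linear kernels in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every fixed $\eps>0$, a kernel for \VCk with at most $(2+\eps)k$ vertices can be computed deterministically in linear time. This answers a question of Fafianie and Kratsch [MFCS 2015]. The kernel rests on a linear-time algorithm that finds an exact, nearly optimal crown in a bipartite graph without computing a maximum matching. The same algorithm gives a linear-time expansion lemma and linear-time kernels with $\Oh(k^{d-1})$ elements for \dHSk and \dSPk. In logarithmic space we reduce the number of vertices for \VCk from $\Oh(k^2)$ to $\Oh(k^{1+\eps})$. Finally, we show that \EDSk has no vertex-linear kernel, and that the exponent of its known kernels with $\Oh(k^3)$ edges is optimal, unless \containment.
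\end{abstract}

\section{Introduction}
A \emph{kernelization} replaces an instance of a hard problem by an equivalent instance whose size depends only on a parameter. The standard example is \VCk. The degree rule of Buss~\cite{buss} leaves $\Oh(k^2)$ vertices and edges. Crown reductions leave $3k$ vertices~\cite{chor}, and the theorem of Nemhauser and Trotter~\cite{nt} leaves $2k$ vertices~\cite{ckj}. The exponent in the number of edges cannot be lowered unless \containment~\cite{dvm}.

Preprocessing is applied to the full input, so its own cost matters. Fafianie and Kratsch~\cite{fk} studied which kernels can be had in linear time or in logarithmic space. In both models they obtained kernels with $\Oh(k^d)$ sets for \dHSk and \dSPk. They closed with two questions: can a kernel for \VCk with $\Oh(k)$ vertices be computed in linear time, and can it be computed in logarithmic space?

The obstacle is that the known vertex-linear kernels need a maximum matching in an auxiliary bipartite graph; see Bannach and Tantau~\cite{bt} for the close link between the two tasks. This takes time $\Oh(n+m\sqrt{k})$ with the algorithm of Hopcroft and Karp~\cite{hk}, or $(n+m)^{1+o(1)}$ with recent maximum flow algorithms~\cite{ckl,vdb}. As far as we know, the quadratic bound of Buss has remained the best published one both in linear time and in logarithmic space~\cite{cai}.

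Our main result answers the first question, with almost no loss in the constant. In deterministic time $\Oh(n+m/\eps+k/\eps^2)$ we compute a kernel with at most $(2+\eps)k$ vertices. The kernel is an induced subgraph and is obtained by a single crown reduction. The algorithm does not even need to know $k$: it leaves at most $2+\eps$ times as many vertices as the optimum of the linear relaxation. It can therefore be viewed as a linear-time version of the Nemhauser--Trotter theorem.

Nearly maximum bipartite matchings have long been computable in linear time~\cite{hk}, but they do not suffice here. A crown reduction is safe only if \emph{every} vertex in the head of the crown is matched, and repairing one unmatched vertex can create others. We remove the unmatched vertices in phases. Each head vertex keeps a fractional reserve that grows with its degree, and gives up half of it in each phase. The reserves absorb the disturbance caused by the repairs, so that each phase visits only a small part of the graph and the costs of the phases form a geometric series.

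A single phase is an auction, or push-relabel computation~\cite{bertsekas,gt}, of bounded height, followed by a cut at a thin level. This pattern comes from local flow algorithms and expander trimming~\cite{hrw,sw}. The closest precedent is the trimming procedure of Chen et al.~\cite{cmps}, which also makes fresh absorbing capacity available in each iteration. The fair cuts of Li et al.~\cite{fair} strengthen approximate cuts in a similar spirit. These algorithms lose logarithmic factors. We avoid them because the height of each of our phases is independent of the size of the graph.

Crowns occur in many kernels, and we give several further applications. We obtain a linear-time version of the expansion lemma~\cite{thomasse}, and a linear-time reduction of maximum matching to a graph with $(3+\eps)\nu$ vertices, where $\nu$ is the matching number. We also compute kernels with $\Oh(k^{d-1})$ elements for \dHSk and \dSPk in linear time. These element bounds are due to Abu-Khzam~\cite{akhs,aksp}; for \dHSk, van Bevern~\cite{vb} reached the bound in time $\Oh(n+m+k^{1.5d})$. Sheng and Xiao~\cite{sx} recently obtained fewer elements for \dHSk, $d\geq 3$, by re-encoding the instance in polynomial time. They also showed that the exponent $d-1$ is optimal, unless \containment, for kernels that return a subfamily of the input, as ours does.

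We do not fully settle the second question. We do show that $\Oh(k^{1+\eps})$ vertices can be reached in deterministic logarithmic space for every fixed $\eps>0$, again by an induced subgraph.

Fafianie and Kratsch also derived a logspace kernel with $\Oh(k^3)$ edges for \EDSk from their kernel for \VCk, matching the bound of Xiao et al.~\cite{xkp}. One might hope that better kernels for \VCk carry over in the same way. We prove that they do not. Unless \containment, \EDSk has no kernel with $\Oh(k^{3-\eps})$ edges or $\Oh(k^{3/2-\eps})$ vertices, even in polynomial time.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:crowns} collects two known facts about crowns and matchings. Section~\ref{sec:find} contains the main algorithm. We apply it to \VCk in Section~\ref{sec:linvc}, and to \dHSk and \dSPk in Section~\ref{sec:linhs}. The logspace kernel is in Section~\ref{sec:logvc} and the lower bound for \EDSk is in Section~\ref{sec:eds}. Section~\ref{sec:conc} lists open problems.

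\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and set families.}
Graphs are simple, have $n$ vertices and $m$ edges, and are given by adjacency lists. For a vertex set $S$ we let $N(S)=\bigcup_{v\in S}N(v)$; this set may intersect $S$. Given weights on the edges, the \emph{load} of a vertex is the total weight of its incident edges. A \emph{fractional matching} is a nonnegative weighting with all loads at most $1$. We write $\nu(G)$ for the maximum size of a matching, $\lp(G)$ for the maximum total weight of a fractional matching, and $\tau(G)$ for the minimum size of a vertex cover. Then $\nu(G)\leq\lp(G)\leq\tau(G)$, with equality for bipartite graphs by K\H{o}nig's theorem. A \emph{matching of $H$ into $C$} assigns to each vertex of $H$ a distinct neighbor in $C$. For a family $\F$ over a ground set $U$ we let $n=|U|$ and $m=|\F|$. We write $[q]=\{1,\ldots,q\}$, and logarithms are binary.

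\paragraph{Parameterized complexity.}
A \emph{kernelization}, or \emph{kernel}, maps an instance $(x,k)$ in polynomial time to an equivalent instance $(x',k')$ of the same problem with $|x'|+k'$ bounded by a function of $k$. A \emph{compression} may output an instance of any fixed language. All our algorithms are deterministic. Running times refer to a RAM with unit-cost operations on numbers of $\Oh(\log n+\log(1/\eps))$ bits. A logspace algorithm has read-only input and write-only output. We use the standard fact that a composition of constantly many logspace algorithms runs in logarithmic space.

\section{Crowns and fractional matchings}\label{sec:crowns}

\begin{definition}
A \emph{crown decomposition} of a graph $G$ is a partition $(C,H,R)$ of its vertices into possibly empty sets, such that $N(C)\subseteq H$ and there is a matching of $H$ into $C$. We call $C$ the \emph{crown} and $H$ its \emph{head}.
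\end{definition}

\begin{lemma}[cf.\ Chor et al.~\cite{chor}]\label{lem:crown}
If $(C,H,R)$ is a crown decomposition of $G$, then $\tau(G)=|H|+\tau(G[R])$ and $\nu(G)=|H|+\nu(G[R])$.
\end{lemma}

\begin{proof}
The set $H$ meets every edge outside $G[R]$, which gives both upper bounds. The matching of $H$ into $C$ has $|H|$ edges and avoids $R$, which gives both lower bounds.
\end{proof}

Our algorithm first matches the head fractionally. We then round one bit at a time, as is usual for flows (cf.\ Cohen~\cite{cohen}). We need a version in which each edge pays only for its own precision.

\begin{lemma}\label{lem:round}
Let $G=(A,B,E)$ be bipartite, and let $f$ be a nonnegative edge weighting with load at least $1$ on $A$ and at most $1$ on $B$. Suppose that for each edge $e$ we are given $p(e)\in\N$ such that $f(e)$ is a multiple of $2^{-p(e)}$. Then a matching of $A$ into $B$ can be found with $\Oh(n+m+\sum_e p(e))$ operations.
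\end{lemma}

\begin{proof}
We perform rounds $p=\max_e p(e),\ldots,1$. Before round $p$ all weights are multiples of $2^{-p}$. Consider the subgraph of the edges whose weight is an odd multiple of $2^{-p}$. Orient it so that in-degree and out-degree differ by at most one everywhere; to do so, join the vertices of odd degree to an auxiliary vertex and follow Euler tours. Add $2^{-p}$ to the edges directed towards $B$ and subtract $2^{-p}$ from the others. All weights are now nonnegative multiples of $2^{-p+1}$.

A load changes only at a vertex of odd degree in the subgraph. Such a load was an odd multiple of $2^{-p}$ and changes by $2^{-p}$, so the load conditions are preserved. After the last round the weights are integers, and each vertex of $A$ can pick any incident edge of positive weight. Round $p$ inspects only the edges with $p(e)\geq p$ and takes time linear in their number.
\end{proof}

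\section{Finding a crown in linear time}\label{sec:find}

Let $G=(A,B,E)$ be a bipartite graph and let $r\geq1$ be a power of two. In this section we compute a set $C\subseteq B$ and a matching of $N(C)$ into $C$ such that
\begin{equation}\label{eq:goal}
|N(C)|+|B\setminus C|\leq\nu(G)+|A|/r.
\end{equation}
The left-hand side is the size of a vertex cover, so it is at least $\nu(G)$. Thus we ask for an exact crown that is nearly optimal.

It is instructive to see what goes wrong with an approximate matching. It readily yields a set $C$ that satisfies~\eqref{eq:goal} and for which almost all of $N(C)$ is matched into $C$. To expel an unmatched vertex from the head, we must remove all its neighbors from $C$. These may be the partners of other head vertices, which then have to be rematched or expelled in turn. We have to control both the number of vertices lost in this cascade and the time spent on rematching.

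We put the isolated vertices of $B$ into $C$ and ignore the isolated vertices of $A$. Hence we may assume that there are no isolated vertices and that $1\leq a\leq m$, where $a=|A|$. Each $x\in A$ gets the weight $w(x)=\lceil a\deg(x)/m\rceil$. Writing $w(S)=\sum_{x\in S}w(x)$, we have
\begin{equation}\label{eq:weights}
w(x)\geq1,\qquad w(A)\leq2a,\qquad \deg(x)\leq w(x)\cdot m/a.
\end{equation}
Degrees and weights always refer to the original graph.

The algorithm runs in phases $i=0,1,\ldots$ with parameters
\[
s=4r,\qquad s_i=2^is,\qquad h_i=32s_i+1.
\]
Phase $i$ works on sets $A_i\subseteq A$ and $B_i\subseteq B$ of \emph{live} vertices; the other vertices have \emph{retired}. Each vertex of $B_i$ is divided into $s_i$ equal \emph{shares}. A share of $v$ is either free or \emph{owned} by a neighbor of $v$. Shares of retired vertices are ignored. A set $Z_i\subseteq A_i$ holds the vertices that still have to be matched. We maintain the following invariant at the start of phase $i$.
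\begin{itemize}
\item[(I1)] $N(B_i)\subseteq A_i$.
\item[(I2)] The vertices of $Z_i$ own no shares, and each $x\in A_i\setminus Z_i$ owns at least $s_i+2w(x)$ shares.
\end{itemize}
Initially $A_0=Z_0=A$, $B_0=B$, and all shares are free. The algorithm stops at the first $i$ with $Z_i=\emptyset$; we denote the live sets at that moment by $A^*$ and $B^*$.

During a phase each share has a \emph{price} and each $x\in A_i$ has a \emph{level} $\ell(x)$. The level $\ell(v)$ of $v\in B_i$ is the lowest price of a share of $v$. A vertex $x\in A_i$ is \emph{hungry} if $\ell(x)<h_i$ and $x$ owns fewer than $s_i+w(x)$ shares. Note the gap between this threshold and (I2): a vertex outside $Z_i$ tolerates the loss of $w(x)$ shares without reacting. Algorithm~\ref{alg:phase} describes one phase. Let $Y_i$ be the set of vertices that are hungry at some moment of phase $i$. It contains $Z_i$ and all vertices of $A_i$ that reach a positive level.

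\begin{algorithm}[t]
all prices and levels start at $0$\;
\While{there is a hungry vertex $x$}{
 \eIf{a live neighbor of $x$ has a share of price at most $\ell(x)$}
 {$x$ \emph{buys} this share: $x$ becomes its owner and its price becomes $\ell(x)+1$\;}
 {$\ell(x)\leftarrow\ell(x)+1$\;}
}
choose $j\in\{1,\ldots,h_i-1\}$ minimizing the weight of $Z_{i+1}=\{x\in A_i:\ell(x)=j\}$\;
$A_{i+1}\leftarrow\{x\in A_i:\ell(x)\leq j\}$ and $B_{i+1}\leftarrow\{v\in B_i:\ell(v)\leq j\}$\;
free all shares owned by vertices of $Z_{i+1}$\;
split each share of a vertex of $B_{i+1}$ into two, keeping its owner\;
\caption{Phase $i$ of the crown algorithm.}\label{alg:phase}
\end{algorithm}

\begin{observation}\label{obs:prices}
The following statements hold throughout the while loop.
\begin{itemize}
\item[(a)] If $v$ is a live neighbor of $x$, then $\ell(v)\geq\ell(x)$.
\item[(b)] Each share owned by $x$ has price at most $\ell(x)+1$.
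\item[(c)] Each share of positive price is owned by a vertex of $Y_i$.
\item[(d)] Once $x$ has been hungry, it owns at most $s_i+w(x)$ shares.
\end{itemize}
\end{observation}

Indeed, prices and levels never decrease, and $x$ leaves a level only when no share of that price remains at its live neighbors. This gives (a) and (b). Only hungry vertices buy, one share at a time, which gives (c) and (d). By (a), a purchase takes a cheapest share of some vertex and raises its price by exactly one. A vertex may buy a share that it already owns. Prices and levels never exceed $h_i$, so the loop terminates.

\begin{lemma}\label{lem:invariant}
Each phase preserves (I1) and (I2).
\end{lemma}

\begin{proof}
Let $v\in B_{i+1}$ and $x\in N(v)$. Then $x\in A_i$ by (I1), and $\ell(x)\leq\ell(v)\leq j$ by (a). Hence $x\in A_{i+1}$.

Now let $x\in A_{i+1}\setminus Z_{i+1}$, so that $\ell(x)<j<h_i$. When the loop ends, $x$ is not hungry and thus owns at least $s_i+w(x)$ shares. By (b) they have price at most $j$, so they are shares of vertices in $B_{i+1}$. After the split, $x$ owns at least $s_{i+1}+2w(x)$ shares.
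\end{proof}

The next lemma is the heart of the analysis. It shows that the disturbance created by $Z_i$ cannot spread far.

\begin{lemma}\label{lem:decay}
For $i\geq1$ we have $w(Z_i)\leq a/(16^is)$ and $w(Y_i)\leq2a/8^i$. In particular, there are at most $1+\frac14\log a$ phases.
\end{lemma}

\begin{proof}
Compare the numbers of shares owned before and after the while loop of phase $i\geq0$. By (d), a vertex $x\in Z_i$ gains at most $s_i+w(x)\leq(s_i+1)w(x)$ shares. By (I2) and (d), a vertex $x\in Y_i\setminus Z_i$ loses at least $w(x)$ shares. Vertices outside $Y_i$ gain nothing. No share becomes free during the loop, so the total loss is at most the total gain. Therefore $w(Y_i\setminus Z_i)\leq(s_i+1)w(Z_i)$, and
\begin{equation}\label{eq:spread}
w(Y_i)\leq(s_i+2)\,w(Z_i)\leq2s_i\,w(Z_i).
\end{equation}
The $32s_i$ candidates for $Z_{i+1}$ are disjoint subsets of $Y_i$, so $w(Z_{i+1})\leq w(Y_i)/(32s_i)$. For $i=0$ we use $w(Y_0)\leq2a$ and get $w(Z_1)\leq a/(16s)$. For $i\geq1$ we use~\eqref{eq:spread} and get $w(Z_{i+1})\leq w(Z_i)/16$. This proves the bound on $w(Z_i)$, and~\eqref{eq:spread} then gives the bound on $w(Y_i)$. Finally, a set of weight less than $1$ is empty.
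\end{proof}

We turn to the quality of the crown. Let $A^\circ=A\setminus A^*$ and $B^\circ=B\setminus B^*$ be the sets of retired vertices, and let $G^\circ=G[A^\circ\cup B^\circ]$.

\begin{lemma}\label{lem:quality}
We have $|B^\circ|\leq\nu(G^\circ)+a/r$.
\end{lemma}

\begin{proof}
We define a weighting $g$ of the edges of $G^\circ$. If $x$ and $v$ retire in the same phase, then $g(xv)$ is the fraction of the shares of $v$ that $x$ owns when the loop of that phase ends. All other edges get weight $0$. The load of $v\in B^\circ$ is at most $1$. A vertex $x\in A^\circ$ that retires in phase $i$ belongs to $Y_i$, so by (d) its load is at most $1+w(x)/s$. Summing the loads over a minimum vertex cover of $G^\circ$, which has $\nu(G^\circ)$ vertices, gives
\[
\sum_e g(e)\leq\nu(G^\circ)+w(A)/s\leq\nu(G^\circ)+2a/s.
\]

Now suppose that $v\in B$ retires in phase $i$. All its shares have price at least $j+1$. By (b) and (c) they are owned by vertices of level at least $j$. Each such owner either retires in phase $i$ or lies in $Z_{i+1}$. By (d), the shares owned by $x\in Z_{i+1}$ amount to at most $1+w(x)/s_i\leq2w(x)$ whole vertices. Using Lemma~\ref{lem:decay} we obtain
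\[
\sum_e g(e)\geq|B^\circ|-2\sum_{i\geq1}w(Z_i)\geq|B^\circ|-\frac{2a}{15s}.
\]
The two inequalities give $|B^\circ|\leq\nu(G^\circ)+4a/s=\nu(G^\circ)+a/r$.
\end{proof}

\begin{lemma}\label{lem:time}
After an initialization in time $\Oh(m)$, phase $i$ can be implemented in time $T_i=\Oh(2^{-i}(sm+s^2a))$.
\end{lemma}

\begin{proof}
Between phases we do not store individual shares. For each edge $xv$ we store the fraction $f(xv)$ of $v$ that $x$ owns. Each $v$ has its free fraction and a doubly linked list of its edges with $f(xv)>0$, and each $x$ has the total amount that it owns. By Lemma~\ref{lem:decay} these are binary fixed-point numbers with $\Oh(\log(ns))$ bits. Splitting the shares changes none of them and costs nothing.

During a phase, the shares of price $0$ stay in this implicit form. When a share of $v$ is bought for the first time, we subtract $1/s_i$ from the corresponding fraction and create an explicit record with its owner and price. The records of $v$ are kept in a queue. A purchase from $v$ takes an implicit share if one is left, and otherwise the first record of the queue. In both cases the record of the bought share goes to the end of the queue. A purchase raises a lowest price by one, so the prices at $v$ differ by at most one and the queue stays sorted. Thus reading $\ell(v)$ and buying a share take constant time.

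We keep a list of hungry vertices, starting with $Z_i$. Each vertex of $Y_i$ moves a pointer through its adjacency list and skips the neighbors $v$ that are retired or have $\ell(v)>\ell(x)$. A skipped neighbor stays useless until $\ell(x)$ increases, and only then is the pointer reset. By~\eqref{eq:weights}, all scans together cost $\Oh(h_i\,w(Y_i)\,m/a)$. By (c) and (d) there are at most $\sum_{x\in Y_i}(s_i+w(x))\leq2s_i\,w(Y_i)$ explicit shares, and each is bought at most $h_i$ times.

Choosing $j$ takes time $\Oh(h_i+|Y_i|)$. Every vertex that retires lies in $Y_i$ or has explicit shares. We merge the explicit records back into the fractions, free the shares of $Z_{i+1}\subseteq Y_i$ by scanning adjacency lists, and reset the levels of the vertices touched in this phase. No other vertex needs to be visited. Altogether
\[
T_i=\Oh\bigl(h_i\,w(Y_i)\,(m/a+s_i)\bigr).
\]
We have $w(Y_i)\leq2a/8^i$ for all $i\geq0$, by~\eqref{eq:weights} and Lemma~\ref{lem:decay}. Since $h_i$ and $s_i$ are $\Oh(2^is)$, this gives $T_i=\Oh(4^{-i}sm+2^{-i}s^2a)$.
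\end{proof}

\begin{theorem}\label{thm:crown}
Given a bipartite graph $G=(A,B,E)$ and a power of two $r\geq1$, one can compute in time $\Oh(n+rm+r^2|A|)$ a set $C\subseteq B$ and a matching of $N(C)$ into $C$ such that $|N(C)|+|B\setminus C|\leq\nu(G)+|A|/r$.
\end{theorem}

\begin{proof}
Run all phases, which takes time $\Oh(sm+s^2a)$ by Lemma~\ref{lem:time}, and let $C=B^*$. By (I2), the fractions $f$ on the edges between $A^*$ and $B^*$ have load at least $1$ on $A^*$ and at most $1$ on $B^*$. Let $i(e)$ be the last phase in which $f(e)$ changed, or $0$ if there is none. Then $f(e)$ is a multiple of $2^{-p(e)}$ for $p(e)=\log s+i(e)$. At most $T_i$ edges change in phase $i$, so
\[
\sum_e p(e)\leq m\log s+\sum_i i\,T_i=\Oh(sm+s^2a).
\]
Lemma~\ref{lem:round} therefore yields a matching of $A^*$ into $C$ within the time bound. Together with (I1) this shows $N(C)=A^*$. The matching is disjoint from $G^\circ$, so Lemma~\ref{lem:quality} gives
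\[
|N(C)|+|B\setminus C|\leq|A^*|+\nu(G^\circ)+a/r\leq\nu(G)+a/r.\qedhere
\]
\end{proof}

A \emph{$q$-expansion} of $H$ into $C$ assigns to each vertex of $H$ a set of $q$ neighbors in $C$, such that these sets are pairwise disjoint. We obtain a linear-time form of the expansion lemma~\cite{thomasse}.

\begin{corollary}
Fix an integer $q\geq1$ and $\eps>0$. Given a bipartite graph $(A,B,E)$, one can compute in linear time a set $C\subseteq B$ and a $q$-expansion of $N(C)$ into $C$ such that $q|N(C)|+|B\setminus C|\leq(q+\eps)|A|$.
\end{corollary}

\begin{proof}
Replace each vertex of $A$ by $q$ copies and apply Theorem~\ref{thm:crown} with $r\geq q/\eps$. The new graph has matching number at most $q|A|$.
\end{proof}

\section{Linear-time kernel for Vertex Cover}\label{sec:linvc}
\defproblem{\VCk}{A graph $G=(V,E)$ and $k\in\N$.}{Does $G$ have a vertex cover with at most $k$ vertices?}

We apply Theorem~\ref{thm:crown} twice. The first application follows the usual crown kernel and leaves $\Oh(k)$ vertices. The second follows Nemhauser and Trotter and works in the bipartite double cover.

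\begin{lemma}\label{lem:nt}
Given a graph $G$ and $0<\eps\leq1$, one can compute in time $\Oh(n+m/\eps+\lp(G)/\eps^2)$ a crown decomposition $(C,H,R)$, together with its matching, such that $|R|+2|H|\leq(2+\eps)\lp(G)$.
\end{lemma}

\begin{proof}
Let $X$ be the vertex set of a greedy maximal matching. Then $|X|\leq2\lp(G)$ and $I=V\setminus X$ is independent. Apply Theorem~\ref{thm:crown} with $r=1$ to the edges between $A=X$ and $B=I$. This gives a crown $C_1\subseteq I$ with head $H_1=N(C_1)$ and $|I\setminus C_1|\leq2|X|$. The graph $G_1=G-(C_1\cup H_1)$ has $n_1\leq3|X|\leq6\lp(G)$ vertices. The matching of $H_1$ into $C_1$ avoids $G_1$, so $\lp(G_1)\leq\lp(G)-|H_1|$.

The double cover of $G_1$ has two copies of $V(G_1)$ as its sides. For each edge $uv$ of $G_1$, it joins each copy of $u$ to the opposite copy of $v$. Its matching number is at most $2\lp(G_1)$, since giving weight $\frac12$ to each edge of a matching and projecting to $G_1$ yields a fractional matching. Apply Theorem~\ref{thm:crown} to the double cover, with the least power of two $r\geq6/\eps$. Taking neighborhoods in $G_1$, we obtain a set $D\subseteq V(G_1)$ and an injection $\mu\colon N(D)\to D$ that maps each vertex to one of its neighbors, such that
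\begin{equation}\label{eq:double}
|N(D)|+n_1-|D|\leq2\lp(G_1)+\eps\lp(G).
\end{equation}

Let $K=D\cap N(D)$, $C_2=D\setminus K$, and $H_2=N(D)\setminus K$. A vertex of $C_2$ has no neighbor in $D$, so $N(C_2)\subseteq H_2$. For $v\in K$, the vertex $\mu(v)$ lies in $D$ and has the neighbor $v\in D$, so $\mu(v)\in K$. As $\mu$ is injective, it maps $K$ onto $K$, and hence maps $H_2$ into $C_2$. Thus $C_2$ is a crown of $G_1$ with head $H_2$.

Put $C=C_1\cup C_2$, $H=H_1\cup H_2$, and $R=V\setminus(C\cup H)$. This is a crown decomposition of $G$. The left-hand side of~\eqref{eq:double} equals $|H_2|+n_1-|C_2|=|R|+2|H_2|$. Adding $2|H_1|$ to both sides proves the bound. The running time follows from $n_1=\Oh(\lp(G))$.
\end{proof}

The kernelization is now immediate. If the greedy matching has more than $k$ edges, we return a \no instance. Otherwise $\lp(G)\leq2k$, and we compute the decomposition of Lemma~\ref{lem:nt}. If $|H|>k$ or $|R|>(2+\eps)k$, then $\tau(G)>k$ and we again return a \no instance. In the remaining case we return $(G[R],k-|H|)$, which is equivalent to $(G,k)$ by Lemma~\ref{lem:crown}.

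\begin{theorem}\label{thm:vc}
For $0<\eps\leq1$, a kernel for \VCk with at most $(2+\eps)k$ vertices can be computed in time $\Oh(n+m/\eps+k/\eps^2)$. For fixed $\eps$ this is linear time.
\end{theorem}

No kernel that only removes crowns can beat the factor $2$: the cycle on $2k-1$ vertices has vertex cover number $k$ and no nonempty crown. Lemma~\ref{lem:crown} also applies to matchings, and it is well known that $\lp(G)\leq\frac32\nu(G)$. Hence Lemma~\ref{lem:nt} has a second consequence.

\begin{corollary}
For fixed $\eps>0$, one can compute in linear time a set $R$ of at most $(3+\eps)\nu(G)$ vertices and a matching $M$ of $G-R$, such that adding $M$ to any maximum matching of $G[R]$ gives a maximum matching of $G$.
\end{corollary}

\section{Linear-time kernels for Hitting Set and Set Packing}\label{sec:linhs}
\defproblem{\dHSk{} / \dSPk}{A family $\F$ of sets of size at most $d$ over a ground set $U$, and $k\in\N$.}{Is there a set of at most $k$ elements that meets all sets of $\F$? / Does $\F$ contain $k$ pairwise disjoint sets?}

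Let $d\geq2$ be fixed. We follow the plan of Abu-Khzam~\cite{akhs,aksp}, Moser~\cite{moser}, and van Bevern~\cite{vb}: first find a small family of sets that pairwise share at most $d-2$ elements, then remove a crown among the elements that it misses. For the first step we adapt the flower counting of~\cite{fk}, and for the second we use Theorem~\ref{thm:crown}.

We treat both problems at once, with $l=k+1$ for \dHSk and $l=d(k-1)+1$ for \dSPk. We may assume that $1\leq k\leq n$ and that the sets of $\F$ are distinct and nonempty. We radix sort all subsets of sets of $\F$ once, so that each subset has a counter that is accessible in constant time.

We build families $\W$ and $\Lo$ in one pass over $\F$. The invariant is that each set $K$ with $|K|\leq d-1$ has at most $l^{d-1-|K|}$ supersets in $\W$. Such a set $K$ is \emph{full} if equality holds. If the current set $F$ has a full subset of size at most $d-2$, we discard $F$. Otherwise, if $F$ has a full subset of size $d-1$, we add it to $\Lo$. If it has no full subset, we add it to $\W$. This preserves the invariant, and $K=\emptyset$ shows that $|\W|\leq l^{d-1}$.

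\begin{lemma}\label{lem:discard}
For both problems, $(U,\W\cup\Lo,k)$ is equivalent to $(U,\F,k)$.
\end{lemma}

\begin{proof}
Suppose that $F$ was discarded because of a full set $K\subseteq F$ with $|K|\leq d-2$. Let $S$ be a set of at most $l-1$ elements that is disjoint from $F$. By the invariant for the sets $K\cup\{u\}$ with $u\in S$, at most $(l-1)\,l^{d-2-|K|}$ supersets of $K$ in $\W$ meet $S$. Since $K$ is full, some $F'\in\W$ is disjoint from $S$.

For \dHSk, this shows that a set of at most $k$ elements that hits $\W$ also hits $F$. For \dSPk, take a packing of $k$ sets that contains $F$, and let $S$ be the union of its other sets. We can replace $F$ by $F'$, and repeat this until no discarded set is used. The converse directions hold because $\W\cup\Lo\subseteq\F$.
\end{proof}

Let $X$ be the union of the sets in $\W$, and let $A$ be the family of their subsets of size $d-1$. Both $|X|$ and $|A|$ are at most $d\,l^{d-1}$. Each set of $\W\cup\Lo$ is either contained in $X$ or has the form $P\cup\{v\}$ with $P\in A$ and $v\in B=U\setminus X$. We view the latter sets as the edges $Pv$ of a bipartite graph and apply Theorem~\ref{thm:crown} with $r=1$. This gives $C\subseteq B$ and a matching $\mu$ of $N(C)$ into $C$. We delete the unmatched elements of $C$ and all sets that contain them. Let $\F'$ be the remaining subfamily of $\W\cup\Lo$.

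\begin{observation}\label{obs:elements}
At most $|X|+|N(C)|+|B\setminus C|\leq|X|+2|A|\leq3d\,l^{d-1}$ elements remain.
\end{observation}

\begin{lemma}\label{lem:hscrown}
For both problems, $(U,\F',k)$ is equivalent to $(U,\W\cup\Lo,k)$.
\end{lemma}

\begin{proof}
Let $S$ be a hitting set for $\F'$. If $S$ misses some $P\in N(C)$, then $\mu(P)\in S$, and we exchange $\mu(P)$ for an element of $P$. Doing this for all such $P$ gives a set that is no larger than $S$, contains $S\setminus C$, and meets every $P\in N(C)$. It therefore hits the sets of $\W\cup\Lo$ that avoid $C$, all of which are in $\F'$, as well as those that meet $C$.

Next consider a packing in $\W\cup\Lo$. Replace each of its sets $P\cup\{v\}$ with $v\in C$ by $P\cup\{\mu(P)\}$. The sets $P$ involved are nonempty and disjoint, hence distinct, so the elements $\mu(P)$ are distinct. The other sets of the packing avoid $C$. We obtain a packing of the same size in $\F'$. The converse directions again follow from inclusion.
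\end{proof}

All steps take linear time. We finish by running the linear-time kernels of Fafianie and Kratsch~\cite{fk}, which return an equivalent subfamily with at most $l^d$ sets for either problem.

\begin{theorem}
For fixed $d\geq2$, both \dHSk and \dSPk have linear-time kernels that return a subfamily of the input with at most $3d\,l^{d-1}$ elements and $l^d$ sets. Here $l=k+1$ and $l=d(k-1)+1$, respectively.
\end{theorem}

\section{Logspace kernel for Vertex Cover}\label{sec:logvc}

The algorithm of Section~\ref{sec:find} stores an assignment of shares, which is not possible in logarithmic space. We can, however, afford a constant number of rounds in which each head vertex reserves many neighbors. An exchange argument will show that each round divides the number of possible exceptions by a polynomial factor.

Fix an integer $t\geq4$. For a graph with $n$ vertices let $c$ be the least power of two with $c\geq2^{14}t^2$ and $c^t>n$, so that $c=\Oh(n^{1/t})$. We use the following bound of Bellare and Rompel~\cite{br}. If $\kappa\geq4$ is even, $\Sigma$ is a sum of $\kappa$-wise independent random variables with values in $[0,1]$, and $\Sigma$ has mean $\mu$, then for all $\delta>0$
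\begin{equation}\label{eq:tail}
\Pr\bigl[|\Sigma-\mu|\geq\delta\bigr]\leq8\left(\frac{\kappa\mu+\kappa^2}{\delta^2}\right)^{\kappa/2}.
\end{equation}
The next lemma implements one round.

\begin{lemma}\label{lem:reserve}
Given a bipartite graph with sides $X$ and $I$ and at most $n$ vertices, one can compute in space $\Oh(\log n)$ a set $P\subseteq I$ with $|P|\leq3tc^4|X|$, such that $|N(T)\cap P|\geq c|T|$ for all $T\subseteq N(I\setminus P)$.
\end{lemma}

\begin{proof}
We delete vertices in steps $j=t,t-1,\ldots,5$. Before step $j$, all remaining vertices of $X$ have degree at most $c^j$ in the remaining graph.

In step $j$ we first delete all vertices of $I$ of degree more than $c^{j-3}$ and put them into $P$. There are at most $c^3|X|$ of them. Let $X_j$ be the set of vertices of $X$ whose degree still exceeds $c^{j-1}$. We select a set $E_j$ of remaining edges incident with $X_j$ such that
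\begin{itemize}
\item each vertex of $X_j$ is incident with at least $c^3/2$ and at most $2c^4$ edges of $E_j$, and
\item each vertex of $I$ is incident with at most $2c$ edges of $E_j$.
\end{itemize}
Let $P_j$ be the set of endpoints of $E_j$ in $I$. We add $P_j$ to $P$ and delete $X_j\cup P_j$. This establishes the degree bound for the next step. After the last step, we add to $P$ the at most $c^4|X|$ remaining vertices of $I$ that still have a neighbor. The bound on $|P|$ follows by summing.

Every vertex of $N(I\setminus P)$ lies in some $X_j$, because of the final addition to $P$. For $T\subseteq N(I\setminus P)$, counting the edges of $E_j$ gives
\[
|N(T)\cap P_j|\geq\frac{c^3/2}{2c}\,|T\cap X_j|\geq c\,|T\cap X_j|.
\]
The sets $P_j$ are disjoint, so $|N(T)\cap P|\geq c|T|$.

It remains to find $E_j$. Identify the edges with distinct elements of the field of order $c^{2t}$, and choose a random polynomial of degree less than $\kappa=4t$ over this field. Select a remaining edge incident with $X_j$ if the first $(j-4)\log c$ bits of its value are zero. These events are $\kappa$-wise independent and have probability $c^{4-j}$. The expected degree $\mu$ lies between $c^3$ and $c^4$ at a vertex of $X_j$, and is at most $c$ at a vertex of $I$. Apply~\eqref{eq:tail} with $\delta=\mu/2$ and $\delta=c$, respectively. A given vertex violates its condition with probability at most $8(32t/c)^{2t}$. There are fewer than $c^t$ vertices, so the total failure probability is at most $8(2^{10}t^2/c)^t<1$.

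A polynomial has $\Oh(\log n)$ bits, and the field can be constructed by exhaustive search in the same space. We try all polynomials, test the conditions by counting, and use the first one that succeeds. Thus each of the constantly many steps is a logspace algorithm.
\end{proof}

We now describe the reduction for a graph $G=(V,E)$. First we compute a vertex cover $X$ by peeling; logspace approximations of this quality are known from Biswas et al.~\cite{brs}. For $j=t-1,\ldots,0$, delete all vertices whose current degree is at least $c^j$ and put them into $X$. Before step $j$ all degrees are below $c^{j+1}$, so there are at most $c^{j+1}\tau(G)$ edges, and the step deletes at most $2c\,\tau(G)$ vertices. No edge remains at the end, and $|X|\leq2tc\,\tau(G)$.

Let $I_0=V\setminus X$. For $i=1,\ldots,t$, let $Q_i$ be the set that Lemma~\ref{lem:reserve} returns for the edges between $X$ and $I_{i-1}$, and let $I_i=I_{i-1}\setminus Q_i$. We keep the vertices $W=V\setminus I_t$.

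\begin{observation}\label{obs:logsize}
The set $W$ is computable in logarithmic space, and $|W|\leq(1+3t^2c^4)|X|$.
\end{observation}

\begin{lemma}\label{lem:logcorrect}
Every minimum vertex cover of $G[W]$ is a vertex cover of $G$. In particular, $\tau(G[W])=\tau(G)$.
\end{lemma}

\begin{proof}
Let $S$ be a minimum vertex cover of $G[W]$, and let $T_i=N(I_i)\setminus S$ for $0\leq i\leq t$. These are subsets of $X$. Fix $i\geq1$ and let $Q=N(T_i)\cap Q_i$. Lemma~\ref{lem:reserve} gives $|Q|\geq c|T_i|$. Since $T_i\cup Q\subseteq W$ and $S$ avoids $T_i$, we have $Q\subseteq S$. All neighbors of $Q$ lie in $N(I_{i-1})$, so $(S\setminus Q)\cup T_{i-1}$ is also a vertex cover of $G[W]$. By the choice of $S$,
\[
|T_{i-1}|\geq|Q|\geq c|T_i|.
\]
Hence $|T_t|\leq n/c^t<1$. This means that $N(I_t)\subseteq S$, so $S$ also covers the edges outside $G[W]$.
\end{proof}

Given $(G,k)$, we first apply the rule of Buss, which runs in logarithmic space~\cite{cai}. It either rejects or returns an equivalent instance $(G',k')$, where $G'$ is an induced subgraph with at most $2k^2$ vertices and $k'\leq k$. We run the above reduction on $G'$, so that $c=\Oh(k^{2/t})$. If $|X|>2tck$, we return a \no instance. Otherwise we return $(G'[W],k')$. By Lemma~\ref{lem:logcorrect} and Observation~\ref{obs:logsize}, this is an equivalent instance with $\Oh(c^5k)=\Oh(k^{1+10/t})$ vertices.

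\begin{theorem}
For every fixed $\eps>0$, a kernel for \VCk with $\Oh(k^{1+\eps})$ vertices can be computed in logarithmic space.
\end{theorem}

\section{Lower bound for Edge Dominating Set}\label{sec:eds}
\defproblem{\EDSk}{A graph $G=(V,E)$ and $k\in\N$.}{Is there a set of at most $k$ edges whose endpoints form a vertex cover of $G$?}

We use a criterion of Bodlaender et al.~\cite[Theorem~3.8]{bjk}, which builds on~\cite{dvm}. Let $L$ be an \NP-hard language. Suppose that a polynomial-time algorithm maps any $t$ strings of equal length $s$ to one instance of a parameterized problem, with parameter $\Oh(t^{1/3}s^{\Oh(1)})$, that is positive if and only if one of the strings is in $L$. Then the problem has no compression to $\Oh(k^{3-\eps})$ bits for any $\eps>0$, unless \containment.

It is convenient to work with a graph $\Gamma$ and \emph{lists} $L_1,\ldots,L_k\subseteq V(\Gamma)$. A \emph{selection} picks at most one vertex from each list. It is \emph{valid} if the picked vertices form a vertex cover of $\Gamma$. Lists can be enforced by pendant edges, as in the reductions of Hols and Kratsch~\cite{hols}.

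\begin{lemma}\label{lem:lists}
Obtain $G$ from $\Gamma$ by adding, for each $i\in[k]$, a new edge $a_ia_i'$ and all edges between $a_i$ and $L_i$. Then $G$ has an edge dominating set of size at most $k$ if and only if there is a valid selection.
\end{lemma}

\begin{proof}
To dominate $a_ia_i'$, a solution needs an edge incident with $a_i$. The vertices $a_i$ are pairwise nonadjacent, so a solution of size at most $k$ consists of exactly one edge at each $a_i$. The endpoints of these edges in $\Gamma$ form a valid selection. Conversely, given a valid selection, join $a_i$ to the vertex picked from $L_i$, or to $a_i'$ if there is none.
\end{proof}

Let $L\subseteq\{0,1\}^*$ be \NP-complete. By repeating strings we may assume that $t=q^3$, and we index the strings as $z^{\alpha\beta\gamma}\in\{0,1\}^s$ for $\alpha,\beta,\gamma\in[q]$. By the Cook--Levin construction there is a 3-CNF formula $\Phi$ with $\Oh(q)+s^{\Oh(1)}$ variables and clauses that has the following property. It has distinguished variables $X_\alpha,Y_\beta,Z_\gamma$ for $\alpha,\beta,\gamma\in[q]$ and $y_1,\ldots,y_s$. An assignment to these extends to a satisfying assignment if and only if exactly one $X_\alpha$, one $Y_\beta$, and one $Z_\gamma$ are true and $y_1\cdots y_s\in L$. We denote the indices of the three true variables by $\alpha^*,\beta^*,\gamma^*$.

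We encode $\Phi$ as in the textbook reduction to vertex cover. Each variable $u$ gives two adjacent \emph{literal vertices} $u,\overline u$ and the list $\{u,\overline u\}$. Each clause gives a triangle whose corners are joined to the respective literals, and two lists that both consist of the three corners. These vertices will occur in no other list. A valid selection thus picks exactly one literal for each variable, which we regard as true. The edges introduced so far can be covered if and only if this assignment satisfies $\Phi$.

It remains to force $y_1\cdots y_s=z^{\alpha^*\beta^*\gamma^*}$. For this we read one bit of a table with $q^3$ entries using only $2q+1$ lists. Given $M\subseteq[q]^3$ and a literal $\lambda$, the \emph{lookup gadget} for $(M,\lambda)$ has the following new vertices, each with a single neighbor in $\Gamma$: for all $\alpha,\beta,\gamma\in[q]$, a vertex $v_{\alpha\beta}$ adjacent to $\overline{X_\alpha}$, a vertex $p_\beta$ adjacent to $\overline{Y_\beta}$, and a vertex $p'_\gamma$ adjacent to $Z_\gamma$; and one vertex $p$ adjacent to $\lambda$. Its lists are
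\begin{align*}
D_\beta&=\{p_\beta\}\cup\{v_{\alpha\beta}:\alpha\in[q]\}&&\text{for }\beta\in[q],\\
E_\gamma&=\{p'_\gamma\}\cup\{v_{\alpha\beta}:(\alpha,\beta,\gamma)\in M\}&&\text{for }\gamma\in[q],\\
F&=\{p\}\cup\{v_{\alpha\beta}:\alpha,\beta\in[q]\}.
\end{align*}

\begin{lemma}\label{lem:lookup}
Suppose that the picked literals form a satisfying assignment of $\Phi$. The remaining edges of the lookup gadget can be covered by picking from its lists if and only if $(\alpha^*,\beta^*,\gamma^*)\in M$ or $\lambda$ is true.
\end{lemma}

\begin{proof}
We must pick all new vertices whose neighbor is a false literal. These are $v_{\alpha^*\beta}$ for all $\beta$, the vertex $p_{\beta^*}$, the vertices $p'_\gamma$ for $\gamma\neq\gamma^*$, and $p$ if $\lambda$ is false. The vertices of the last three kinds lie in one list each. They use up $D_{\beta^*}$, all $E_\gamma$ with $\gamma\neq\gamma^*$, and $F$ if $\lambda$ is false. For $\beta\neq\beta^*$ we can pick $v_{\alpha^*\beta}$ from $D_\beta$, a list that does not contain $v_{\alpha^*\beta^*}$. The last vertex $v_{\alpha^*\beta^*}$ can only come from $E_{\gamma^*}$ or from $F$. The former is possible if and only if $(\alpha^*,\beta^*,\gamma^*)\in M$, and the latter if and only if $\lambda$ is true.
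\end{proof}

For $b\in[s]$ let $M_b$ be the set of triples whose string has a $1$ in position $b$. We add lookup gadgets for $(M_b,\overline{y_b})$ and for $([q]^3\setminus M_b,y_b)$. By Lemma~\ref{lem:lookup}, they can both be covered if and only if $y_b$ equals bit $b$ of $z^{\alpha^*\beta^*\gamma^*}$. Hence a valid selection exists if and only if one of the strings is in $L$. The number of lists is $k=\Oh(sq)+s^{\Oh(1)}$, and Lemma~\ref{lem:lists} completes the composition.

A kernel with $\Oh(k^{3-\eps})$ edges can be written with $\Oh(k^{3-\eps}\log k)$ bits, after deleting isolated vertices and capping the parameter at the number of edges. We conclude the following.

\begin{theorem}
Unless \containment, for no $\eps>0$ does \EDSk have a kernel with $\Oh(k^{3-\eps})$ edges, or a kernel with $\Oh(k^{3/2-\eps})$ vertices.
\end{theorem}

\section{Concluding remarks}\label{sec:conc}
A crown has to be exact to be safe, but it need not be optimal to be useful. This slack is enough to replace the maximum matching computation by a linear-time procedure, and it yields a vertex-linear kernel for \VCk. Removing the error term from Theorem~\ref{thm:crown} altogether would mean computing a minimum vertex cover of a bipartite graph in linear time. We do not know whether some other kernel reaches exactly $2k$ vertices in linear time.

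The question of Fafianie and Kratsch about $\Oh(k)$ vertices in logarithmic space remains open. With a constant number of reserved neighbors per round, the argument of Lemma~\ref{lem:logcorrect} needs logarithmically many rounds, and we do not see how to evaluate them in logarithmic space. For \EDSk the exponent of the number of edges is now determined, while the best exponent for the number of vertices lies between $3/2$ and the bound $2$ of~\cite{xkp}.

\end{document}
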